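# Sharp asymptotics for A+A→A, A+A→∅ and A+B→A in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walker on $\mathbb Z^2$ is killed on contact with traps, which themselves diffuse and coalesce or annihilate. We prove that its survival probability is asymptotic to $Kt^{-\theta}(\log t)^\alpha$, and we compute $\theta$ and $\alpha$ for all diffusion rates and all finite or infinite reaction rates. The exponent $\alpha$ depends on the reaction rates, as Rajesh and Zaboronski predicted in 2004. We also find the second term in the Bramson–Griffeath asymptotic for the density of planar coalescing random walks.

## 1. Introduction

### The model

Particles of type $A$ perform independent rate 1 simple random walks on $\mathbb Z^2$. Each unordered pair on the same site reacts at rate $\nu\in(0,\infty]$. A reaction removes both particles with probability $a\in[0,1]$, and otherwise removes one of them. Put $Q=1/(1+a)$, and let $\xi_t(x)$ be the number of $A$ particles at $x$ at time $t$.

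The variables $\xi_0(x)$ are i.i.d. They are either Poisson with any positive mean, or Bernoulli$(p)$ with $0<p\le Q$. If $\nu=\infty$ we take them Bernoulli. Write $\rho(t)=\mathbb E\xi_t(0)$.

A particle of type $B$ performs an independent simple random walk $Y$ of rate $\delta\ge0$, started at the origin. It is killed at rate $\mu\,\xi_t(Y_t)$, where $\mu\in(0,\infty]$. Let $S_t$ be the event that it is alive at time $t$, and put $b(t)=\mathbb P(S_t)$. In defining $b$ we allow the $A$ particles initially at the origin to be removed, and we require this if $p=1$. The density of a homogeneous population of $B$ particles is proportional to $b(t)$.

### Previous results

For instantly coalescing walks on $\mathbb Z^2$, Bramson and Griffeath [2], using work of Sawyer [9], proved $\rho(t)\sim\log t/(\pi t)$. Arratia [1] treated annihilation. The best error bound I know of is the relative error $O((\log t)^{-1/2})$ of Lukins, Tribe and Zaboronski [7].

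Tribe and Zaboronski [11] proved that $b(t)$ decays as a pure power in dimensions $d\ge3$, for $a=0$ and finite rates. They used the modified rate equation method of van den Berg and Kesten [3].

For the critical dimension $d=2$, they point to a prediction of Rajesh and Zaboronski [8], obtained by a non-rigorous renormalisation group calculation (see also [4, 12]). It states that $b(t)\sim Kt^{-\theta}(\log t)^\alpha$, where $\alpha$ is given by a one-loop integral together with a term depending on the reaction rates. Apart from cases in which $b$ reduces to a one-species quantity, I know of no earlier rigorous determination even of $\theta$.

### New results

Let $\gamma$ be Euler's constant, let $1/\infty=0$, and put
$$w=1+\delta,\qquad \theta=Qw,\qquad \mathcal J=\int_0^1\!\!\int_0^r\frac{(v/r)^2}{w(1-r)+2(r-v)}\,dv\,dr,$$
$$\alpha=\theta\left(\frac32+\log\frac w2-2\theta\mathcal J+\frac{\pi w}{\mu}-\frac{2\pi}{\nu}\right).$$

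**Theorem 1.** *There is $K\in(0,\infty)$ such that, for every $\varepsilon>0$, as $t\to\infty$,*
$$\rho(t)=\frac{Q}{\pi t}\left(\log t+\log16+\gamma-\frac52+\frac{2\pi}\nu+O\big((\log t)^{-1+\varepsilon}\big)\right),\tag{1.1}$$
$$b(t)=K\,t^{-\theta}(\log t)^{\alpha}\left(1+O\big((\log t)^{-1+\varepsilon}\big)\right).\tag{1.2}$$

The constant $K$ is not explicit. Direct integration gives
$$4\mathcal J=2\delta-1+2\delta\log\frac w2+(1-\delta^2)\left(\frac{\pi^2}6-\mathrm{Li}_2\Big(\frac{\delta-1}{\delta+1}\Big)\right).$$
Thus $\mathcal J=(\pi^2-4)/16$ for $\delta=0$, and $\mathcal J=1/4$ for $\delta=1$. The following are special cases of the theorem.

**Corollary 2.**

1. *For instantly coalescing walks started from every site, the density is $(\log t+0.8498\ldots+o(1))/(\pi t)$. By duality, this is also the survival probability of the planar voter model started from one site.*
2. *For instantly coalescing walks started from every site except $0$,*
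$$\mathbb P(0\text{ is not visited by time }t)\sim K\,t^{-1}(\log t)^{2-\log2-\pi^2/8}.$$
*For instantly annihilating walks with Bernoulli$(1/2)$ initial data, the same probability is asymptotic to $K\,t^{-1/2}(\log t)^{7/8-(\log 2)/2-\pi^2/32}$.*
3. *For every $\nu$, the probability that a tagged $A$ particle has not reacted by time $t$ is asymptotic to $Kt^{-2Q}(\log t)^{Q(3-2Q)}$. This is the case $\delta=1$, $\mu=\nu$, predicted in [4].*

### Outline

To prove (1.2) we must compute $-tb'/b$ with an error much smaller than $1/\log t$. This quantity is an expectation conditioned on $S_t$, an event of polynomially small probability. In [11] the conditioning is removed by Hölder's inequality at a cost $t^\varepsilon$. That cost is too large in the plane, where fluctuations are only logarithmically small.

We instead study the correlation functions of the conditioned system. A doubling inequality for $b$ bounds them (Section 4). We then show that the traps forget the conditioning after a polylogarithmic dilation of time, which gives concentration (Section 5). This closes the hierarchy of equations for the correlation functions, and we solve it to second order (Sections 6–8).

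### Conventions

Throughout, $L=\log t$, $t$ is large, and $\langle f,g\rangle=\sum_xf(x)g(x)$. Until the end of Section 8, $\nu$ and $\mu$ are finite. Constants may depend on $a$, $\delta$, the initial law, fixed auxiliary parameters, and a positive lower bound for $\nu$ and $\mu$. **They are otherwise independent of $\nu$ and $\mu$.**

Let $p_t$ be the transition kernel of the rate 1 walk $X$. We use the following standard estimates (see [5]):
$$p_t(x)\le \frac C{1+t},\qquad \Big|p_t(x)-\frac1{\pi t}\Big|\le \frac{C(1+|x|)}{t^{3/2}},\qquad \|p_t(\cdot+x)-p_t\|_1\le\frac{C|x|}{\sqrt t}.\tag{1.3}$$
We also use $p_t(x)\ge c/t$ for $|x|\le2\sqrt t$ and $t\geq 1$, and the tail bound
$$\mathbb P\Big(\sup_{u\le t}|X_u|\ge R\Big)\le Ce^{-c\min(R^2/t,R)}.$$
Finally,
$$\int_0^tp_u(0)\,du=\frac{\log(8t)+\gamma}\pi+O(t^{-1/2}).\tag{1.4}$$
The constant in (1.4) follows from the classical elliptic integral formula
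$$\int_0^\infty e^{-zu}p_u(0)\,du=\frac{2}{\pi(1+z)}\mathbf K\Big(\frac1{1+z}\Big)=\frac1\pi\log\frac8z+o(1)\qquad(z\downarrow0).$$

## 2. Two particles

Consider a walk of rate $v>0$ that is killed at rate $\lambda$ while at $0$. Let $q(t,x)$ be its probability of surviving to time $t$ from $x$. Put $H=1-q$ and $k(t)=\lambda q(t,0)$. Duhamel's formula gives
$$H(t,x)=\int_0^tp_{v(t-r)}(x)\,k(r)\,dr.\tag{2.1}$$
The subscript $A$ will refer to $(v,\lambda)=(2,\nu)$, and the subscript $B$ to $(v,\lambda)=(w,\mu)$.

**Lemma 3.** *Uniformly for $\lambda$ bounded away from $0$,*
$$k(t)=\frac{\pi v\,(1+O(L^{-2}))}{\log(8vt)+\gamma+\pi v/\lambda},\qquad \sum_xH(t,x)=\int_0^tk\le\frac{Ct}L,\qquad \sum_xH(t,x)^2\le\frac{Ct}{L^2}.$$

*Proof.* Let $G(t)=\lambda^{-1}+\int_0^tp_{vr}(0)\,dr$. Since $k$ is decreasing, (2.1) at $x=0$ gives
$$1-k(t)G(t)=\int_0^tp_{v(t-r)}(0)\,(k(r)-k(t))\,dr\ge0.\tag{2.2}$$
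So $k\le1/G$. Also $\int_0^2k\le1/p_{2v}(0)$ by (2.1). This proves the second assertion. The third follows from (2.1), Minkowski's inequality and $\|p_u\|_2\le Cu^{-1/2}$.

Identity (2.1) at $(2t,0)$ gives $1\le k(t)G(t)+Ct^{-1}\int_0^tk$. Hence $k=1/G+O(L^{-2})$, and so $k(t/2)-k(t)\le CL^{-2}$.

Now $-k'(t)$ is $\lambda^2$ times the return probability of the killed walk, which decreases in $t$ by the spectral theorem. Therefore $|k'(t)|\le C/(tL^2)$. The range $r\ge t/2$ in (2.2) thus contributes $O(L^{-2})$. The remaining range contributes at most $Ct^{-1}\int_0^tr|k'(r)|\,dr=O(L^{-2})$, where we used $\int_0^2r|k'(r)|\,dr\le\int_0^2k$. The first assertion now follows from (1.4). ∎

## 3. The trap system

### A marked coalescent

In the spatial Kingman coalescent [6], the initial particles, called *leaves*, are partitioned into *blocks*. Blocks perform rate 1 walks, and each pair of blocks on the same site merges at rate $\nu$. Let $\zeta_t(x)$ be the number of blocks at $x$.

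The process is *consistent*: its restriction to any subset of the leaves is the coalescent started from that subset. In particular, each leaf follows a rate 1 walk, and $\zeta_t$ is monotone in the set of leaves.

Take $\zeta_0$ i.i.d. Poisson or Bernoulli with mean $m=\rho(0)/Q$. Declare each leaf *active* independently with probability $Q$. When two blocks merge, the result is:

- inactive if both were inactive;
- active if exactly one was active;
- active with probability $1-a$, decided by an independent coin, if both were active.

The active blocks form the process $\xi$.

Suppose that one of two merging blocks is active with probability $Q$, independently of the other. Then the merged block is active with probability $Q$ whatever the state of the other, because $Q(1-a)+1-Q=Q$. Hence $\xi_t$ is an independent $Q$-thinning of $\zeta_t$, and $\mathbb E\zeta_t(0)=\rho(t)/Q$. This is the familiar thinning relation (cf. [1]).

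Write $\zeta^{(n)}(x_1,\dots,x_n)$ for the number of ordered $n$-tuples of distinct particles of $\zeta$ located at $x_1,\dots,x_n$.

**Lemma 4.** *Let the $\zeta_0(x)$ be independent, each deterministic, Bernoulli or Poisson. Put $U(x)=\mathbb E\zeta_t(x)$. Then, for $z:\mathbb Z^2\to[0,1]$,*
$$\mathbb E\zeta_t^{(n)}(x_1,\dots,x_n)\le\prod_iU(x_i),\qquad \mathbb E\prod_x(1-z(x))^{\zeta_t(x)}\le e^{-\langle U,z\rangle}.\tag{3.1}$$
*Consequently $\operatorname{Var}\langle\zeta_t,\varphi\rangle\le\langle U,\varphi^2\rangle$ for $\varphi\ge0$. If also $\langle U,\varphi\rangle\le3$ and $0<d\le1$, then*
$$\mathbb P\big(|\langle\zeta_t-U,\varphi\rangle|>d\big)\le2\exp(-cd^2/\|\varphi\|_\infty).\tag{3.2}$$
*The same statements hold for an independent thinning of $\zeta_t$, with $U$ replaced by its mean.*

*Proof.* We use a generator comparison in the spirit of [1], together with stepping stone duality [10]. By monotone convergence we may assume that only finitely many sites carry leaves. By a further limit we may replace $\mathbb Z^2$ by a finite torus.

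Let $\Phi_t(z)=\mathbb E\prod_x(1-z(x))^{\zeta_t(x)}$, and let $\Delta$ be the generator of the walk. On $n$-tuples of functions $z^i\ge0$ with $\sum_iz^i\le1$, consider
$$\mathcal G_n=\sum_{i,x}\Delta z^i(x)\,\partial_{i,x}+\frac\nu2\sum_{i,j,x}z^i(x)\big(1_{i=j}-z^j(x)\big)\partial_{i,x}\partial_{j,x},$$
where $\partial_{i,x}=\partial/\partial z^i(x)$. This operator generates the multitype stepping stone diffusion, so $\partial_t-\mathcal G_n$ satisfies the comparison principle.

Applying the generator of $\zeta$ to $\prod_x(1-z(x))^{\zeta(x)}$ shows that $\partial_t\Phi=\mathcal G_1\Phi$. It follows that $\Phi_t(\sum_{i\in I}z^i)$ is annihilated by $\partial_t-\mathcal G_n$ for every $I\subset\{1,\dots,n\}$. For $\Psi=\Phi$ or $\Psi=1-\Phi$, all the derivatives $\partial_x\Psi$ have the same sign, so
$$(\partial_t-\mathcal G_n)\prod_i\Psi_t(z^i)=\frac\nu2\sum_{x,\,i\ne j}z^i(x)z^j(x)\,\partial_x\Psi_t(z^i)\,\partial_x\Psi_t(z^j)\prod_{l\ne i,j}\Psi_t(z^l)\ge0.$$
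Therefore the inequalities
$$\Phi_t\Big(\sum_iz^i\Big)\le\prod_i\Phi_t(z^i),\qquad \sum_I(-1)^{|I|}\Phi_t\Big(\sum_{i\in I}z^i\Big)\le\prod_i\big(1-\Phi_t(z^i)\big)\tag{3.3}$$
hold for all $t$ if they hold at $t=0$.

At $t=0$ the first is immediate. For the second, give each particle at $x$ at most one colour, choosing colour $i$ with probability $z^i(x)$. The left side is the probability that every colour appears. At Poisson sites the colours appear independently. Replace the deterministic and Bernoulli particles, one at a time, by objects that carry each colour independently, with the same marginal probabilities. A replacement does not change the probability of supplying one missing colour, and the original particle could not supply two. So the probability that all colours appear does not decrease, and at the end it equals the right side.

Take $z^i=z/n$ and let $n\to\infty$ in the first inequality of (3.3). Take $z^i=h1_{\{x_i\}}$ and let $h\downarrow0$ in the second. This gives (3.1).

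The variance bound follows from the case $n=2$. The two bounds in (3.1) give $\mathbb Ee^{y\langle\zeta_t,\varphi\rangle}\le\exp\langle U,e^{y\varphi}-1\rangle$ for $y\ge0$ and $y\le0$ respectively. Chernoff's bound then gives (3.2). Thinning preserves (3.1). ∎

Let $\rho_*(t)$ be the supremum of $\mathbb E\zeta_t(0)$ over all deterministic initial configurations. By monotone convergence, finite configurations suffice.

**Lemma 5.** *We have $cL/t\le\rho(t)\le\rho_*(t)\le CL/t$, and*
$$\rho_*(t+r)\le\frac{\rho(t)}{Q\,\big(1-e^{-m/\rho_*(r)}\big)}.\tag{3.4}$$

*Proof.* *Lower bound.* Let $N_t$ be the number of leaves in the block of a typical leaf. By mass transport, Jensen's inequality and Lemma 3,
$$\rho(t)/Q=m\,\mathbb E[1/N_t]\ge \frac{m}{1+m\sum_xH_A(t,x)}\ge cL/t.$$

*Upper bound.* We follow the pairing argument of [2]. Start with $N$ leaves at every site, and let $y(t)$ be the density of blocks. Since $y'\le-\frac\nu2y(y-1)$, we have $y(1)\le C$ uniformly in $N$.

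At time $t$, tile the plane by squares of side $\ell=\max(2,\lceil\sqrt{2/y(t)}\rceil)$, and pair up the blocks within each square. At most one block per square is left over, so the pairs have density at least $y(t)/4$. By (2.1), each pair merges within time $\ell^2$ with probability at least $ck_A(\ell^2)\ge c/\log\ell$. A block that contains $j$ of these pairs has been formed by at least $j$ mergers since time $t$. Hence
$$y(t+\ell^2)\le y(t)(1-c/\log\ell).$$
It therefore takes time at most $C(j+1)2^j$ to reduce the density from $2^{-j}$ to $2^{-j-1}$. This gives $y(t)\le CL/t$ uniformly in $N$.

*Proof of (3.4).* Fix a finite configuration and $\bar\rho>\rho_*(r)$. On a large torus, let $\tilde\Phi$ be the generating function for this configuration, and let $\Phi$ be the one for our i.i.d. initial law. Put $|z|=\sum_xz(x)$. By concavity of $u\mapsto1-e^{-mu}$,
$$1-\tilde\Phi_r(z)\le\min(1,\bar\rho|z|)\le\frac{1-e^{-m|z|}}{1-e^{-m/\bar\rho}}\le\frac{1-\Phi_0(z)}{1-e^{-m/\bar\rho}}.$$
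By the comparison principle, the same inequality holds between $1-\tilde\Phi_{r+t}$ and $1-\Phi_t$. Take $z=h1_{\{0\}}$ with $h\downarrow0$, let the torus grow, and let $\bar\rho\downarrow\rho_*(r)$. ∎

## 4. The conditioned system

### A doubling inequality

Let $\mathcal F_t$ be the history of the whole system up to time $t$.

**Lemma 6.** *For all $t\geq 0$, $b(2t)\ge c\,b(t)$ and $b(t)\ge c(1+t)^{-C}$.*

*Proof.* Reactions only remove particles, so from any time onwards the $A$ particles are dominated by independent walks.

*Step 1: $b(t)\ge e^{-o(t)}$.* Fix $R\geq1$ and put $\Lambda_R=[-R,R]^2\cap\mathbb Z^2$. With probability at least $c_Re^{-Ct/R^2}$, the origin is initially empty and $Y$ stays at $0$ until time $1$ and in $\Lambda_R$ until time $t$.

Let $j_x$ be the probability that a rate 1 walk from $x\ne0$ visits $0$ during $[0,1]$ or visits $\Lambda_R$ during $[1,t]$. Lemma 3 with $\lambda\to\infty$, and a union bound over $\Lambda_R$, give $\sum j_x\le C_Rt/L$ and $\sum j_x^2\le C_Rt/L^2$. Gambler's ruin in one coordinate gives $1-j_x\ge c_Rt^{-1/2}$. Therefore
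$$-\sum_x\log(1-j_x)\le\sum_x(2j_x+C_RLj_x^2)\le C_Rt/L.$$
By Jensen's inequality, $\mathbb E\prod_{x\ne0}(1-j_x)^{\xi_0(x)}\ge e^{-C_Rt/L}$. Hence $b(t)\ge c_R\exp(-Ct/R^2-C_Rt/L)$. Since $R$ is arbitrary, Step 1 follows, uniformly in $\nu$ and $\mu$.

*Step 2.* We claim that there is a constant integer $N$ such that, for large $\tau\le t$,
$$b(t+\tau/N)\ge\tfrac34b(t)-C\,b(t-\tau)/\log\tau.\tag{4.1}$$
Let $Z=\sum_x\zeta_t(Y_t+x)H_B(\tau/N,x)$. Given $\mathcal F_t$, the probability that $B$ is killed in the next $\tau/N$ units of time is at most $\min(1,Z)$.

Condition instead on $\mathcal F_{t-\tau}$ and the path $Y$. By Lemmas 3–5, for $\tau\geq N^2$ the conditional mean of $Z$ is at most $C/N$, and its conditional variance is at most $C/\log\tau$. Choose $N$ so that the mean is at most $1/8$. Chebyshev's inequality gives
$$\mathbb P(S_{t-\tau}\cap\{Z>1/4\})\le Cb(t-\tau)/\log\tau,$$
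which proves (4.1).

*Step 3.* Fix a large $\tau_0$. By Step 1 there is a time $T$, bounded uniformly in $\nu$ and $\mu$, with $b(T+\tau_0)\ge b(T)/2$. For $j\in\mathbb Z$ put $\tau_j=\tau_0(1+\frac1{2N})^j$ and $b_j=b(T+\tau_j)$.

The inequality $b_{j+1}\ge b_j/2$ holds for $j<0$ by the choice of $T$. Suppose it holds for all indices less than some $j\geq0$. Since $\tau_j/2\ge\tau_{j-2N}$, (4.1) with $\tau=\tau_j/2$ gives
$$b_{j+1}\ge\Big(\frac34-\frac{C\,2^{2N}}{\log(\tau_0/2)}\Big)b_j\ge\frac{b_j}2,$$
provided $\tau_0$ was chosen large enough. So the inequality holds for all $j$. This proves doubling for $t\ge2T$, and Step 1 covers bounded $t$. The polynomial lower bound follows by iteration. ∎

### The hierarchy

We treat two systems together. One is the system of Theorem 1. The other is the *reference system*, which has $\mu=0$, $b\equiv1$ and the unmodified i.i.d. initial law. We mark its quantities by $^\circ$ when we need to distinguish them. Terms with a factor $\mu$ or $k_B$ are absent for the reference system.

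Let $I$ be a finite set of positive integers, let $I_0=I\cup\{0\}$, and let $*$ be an additional index. For $x=(x_i)_{i\in I}$ we always set $x_0=0$. Define
$$\sigma_I(t,x)=\mathbb E\Big[1_{S_t}\,\xi_t^{(|I|)}\big((Y_t+x_i)_{i\in I}\big)\Big],\qquad f_I=\frac{\sigma_I}{b\,\rho^{|I|}},\qquad g_I=\sum_{J\subset I}(-1)^{|I\setminus J|}f_J.$$
Thus $f_\emptyset=g_\emptyset=1$ and $f_I=\sum_{J\subset I}g_J$. We write $f_n,g_n$ when $I=\{1,\dots,n\}$. Note that $g_1^\circ=0$.

Let $X_0$ be a rate $\delta$ walk and let $X_i$, $i\ne0$, be rate 1 walks, all independent and started at $0$. Put $W_i=x_i+X_i-X_0$, so that $W_0\equiv0$. Let $\mathcal L$ and $P_u$ be the generator and semigroup of $W$. Set
$$(\lambda_0,\omega_0,k_0)=(\mu,1,k_B),\qquad(\lambda_i,\omega_i,k_i)=\big(\nu,\tfrac1{2Q},k_A\big)\quad(i\ge1),$$
$$V_I(x)=\sum_{i<j\text{ in }I_0}\lambda_i1_{x_i=x_j}.$$

In a reaction, a given one of the two particles is removed with probability $a+\frac{1-a}2=\frac1{2Q}$. A tuple counted by $\sigma_I$ is lost either through a reaction among its members and $B$, or through a reaction with a further $A$ particle. Hence
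$$\partial_t\sigma_I=(\mathcal L-V_I)\sigma_I-\sum_{i\in I_0}\omega_i\lambda_i\,\sigma_{I\cup*}(t,x,x_i).\tag{4.2}$$
All the moments here are bounded, by Lemma 4.

Define the *contact functions* $\chi_{I,i}(t,x)=\lambda_if_{I\cup*}(t,x,x_i)$. The first two cases of (4.2) give
$$r_B:=-\frac{b'}b=\rho\,\chi_{\emptyset,0},\qquad r_A:=-\frac{\rho'}\rho=\frac\rho{2Q}\,\chi^\circ_{\{1\},1}.\tag{4.3}$$
With $r_0=r_B$ and $r_i=r_A$ for $i\ge1$, equation (4.2) becomes
$$\partial_tf_I=(\mathcal L-V_I)f_I-\sum_{i\in I_0}(\omega_i\rho\,\chi_{I,i}-r_if_I).\tag{4.4}$$

**Lemma 7.** *For each $I$, we have $f_I\le C$ and $\chi_{I,i}\le C/L$. Also $r_A,r_B\le C/t$. In particular, the sum in (4.4) is $O(1/t)$.*

*Proof.* Condition on $\mathcal F_{t/2}$ and $Y$. Lemma 4 gives $\sigma_I(t)\le b(t/2)\rho_*(t/2)^{|I|}$, so $f_I\le C$ by Lemmas 5 and 6.

In (4.2) for $I\cup*$, discard the last sum and every term of the potential except that of the pair $(i,*)$. The Feynman–Kac formula gives
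$$\lambda_i\sigma_{I\cup*}(t,x,x_i)\le k_i(t/2)\,\|\sigma_{I\cup*}(t/2)\|_\infty.$$
So $\chi_{I,i}\le C/L$ by Lemmas 3, 5 and 6. The bounds on $r_A$ and $r_B$ follow from (4.3). ∎

## 5. Concentration under the conditioning

**Proposition 8.** *Fix $\eta\in(0,1/4)$ and $n\geq1$. In both systems, for $\tau\ge tL^{-\eta}$,*
$$\|P_\tau g_n(t)\|_\infty\le CL^{-n(1/2-\eta)}.$$

*Proof.* Put $d=L^{\eta-1/2}$. For $z\in\mathbb Z^2$ let
$$\varphi(y)=p_\tau(y-Y_t-z)/\rho(t),\qquad Z=\langle\xi_t,\varphi\rangle.$$
Then $\rho(t)\sum_y\varphi(y)=1$ and $\|\varphi\|_\infty\le CL^{\eta-1}$, so $d^2/\|\varphi\|_\infty\ge cL^\eta$. We first prove that, uniformly in $z$,
$$\mathbb P\big(|Z-1|>6d\mid S_t\big)\le Ce^{-cL^\eta}.\tag{5.1}$$

Let $r=tL^{-6}$ and $\ell=\sqrt r\,L$. Call a leaf *inner* if it starts in $\Lambda_{2\ell}$, and *far* if it starts outside $\Lambda_{4\ell}$. Let $\zeta'$ count the blocks at time $t$ that contain a far leaf, and let $\xi'$ count the active ones among them. Then $0\le\xi_t-\xi'\le\zeta_t-\zeta'$. So $|Z-1|\le6d$ outside the events
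$$F_1=\{\langle\zeta_t,\varphi\rangle>Q^{-1}+2d\},\qquad F_2=\{\langle\zeta',\varphi\rangle<Q^{-1}-2d\}\cup\{|\langle\xi',\varphi\rangle-1|>2d\}.$$

*Step 1: the event $F_1$.* Given $\mathcal F_r$ and $Y$, the mean of $\zeta_t(y)$ is at most $\rho_*(t-r)$. By (3.4), applied with $t-2r$ in place of $t$, and the bound $r_A\le C/t$,
$$\rho_*(t-r)\le(1+CL^{-6})\rho(t)/Q.$$
So (3.2) gives $\mathbb P(F_1\cap S_r)\le2e^{-cL^\eta}b(r)$.

*Step 2: the event $F_2$ without conditioning on survival.* By consistency, $\zeta'$ is the coalescent started from the far leaves, observed at time $t$. To estimate its mean, realise it inside the translation invariant system.

Let each block at time $t$ share a unit mass equally among its leaves. By mass transport, the leaves that start at a given site receive expected mass $\rho(t)/Q$. So the expected number of blocks with no far leaf is at most $|\Lambda_{4\ell}|\rho(t)/Q$. Consequently
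$$0\le Q^{-1}-\mathbb E[\langle\zeta',\varphi\rangle\mid Y]\le C\ell^2/\tau\le CL^{-3}.$$
Applying (3.2) to $\zeta'$ and to its thinning $\xi'$ gives
$$\mathbb P(F_2\mid Y)\le4e^{-cL^\eta}.\tag{5.2}$$

*Step 3: decoupling $F_2$ from $S_r$.* Let $E$ be the event that, throughout $[0,r]$:

- $Y$ stays in $\Lambda_\ell$, and all non-inner leaves stay outside $\Lambda_\ell$;
- all inner leaves stay in $\Lambda_{3\ell}$, and all far leaves stay outside $\Lambda_{3\ell}$.

Each leaf follows a random walk, so a union bound gives $\mathbb P(E^c)\le Ce^{-cL^2}$.

Realise the killing of $B$ by comparing $\mu\int_0^{\cdot}\xi_u(Y_u)\,du$ with an independent exponential variable. On $E$, the event $S_r$ coincides with the survival event $S_r^{\rm in}$ defined from the marked coalescent of the inner leaves alone.

Now condition on the following data: $Y$, the exponential variable, the unmarked coalescent, the marks of the inner leaves, and the coins at mergers that involve only inner leaves. These data determine $S_r\cap E$. By the observation in Section 3 and induction over mergers, the blocks that contain a far leaf are still independently active with probability $Q$. Hence
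$$\mathbb P(F_2\cap S_r\cap E)\le\mathbb E\big[1_{S_r^{\rm in}}\,\psi(\zeta',Y)\big],$$
where $\psi(\zeta',Y)$ is the probability of $F_2$ under an independent $Q$-thinning of $\zeta'$.

By consistency, the coalescents of the inner leaves and of the far leaves can be coupled with two independent coalescents until an inner block first meets a far block. This happens by time $r$ with probability at most $\mathbb P(E^c)$. After time $r$, the far coalescent evolves by its own Markov dynamics. So, up to an error $Ce^{-cL^2}$ in total variation, $\zeta'$ is independent of the pair $(Y,S_r^{\rm in})$. Together with (5.2), this gives
$$\mathbb P(F_2\cap S_r)\le4e^{-cL^\eta}b(r)+Ce^{-cL^2}.$$

We have $S_t\subset S_r$. Lemma 6 gives $b(r)/b(t)\le L^C$ and $1/b(t)\le t^C$. This proves (5.1).

*Step 4: centred correlation functions.* Since each $f_n$ is bounded and $\|\varphi\|_\infty\le1$, every moment of $Z$ given $S_t$ is bounded. So (5.1) and the Cauchy–Schwarz inequality give, for each $j$,
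$$\mathbb E\big[|Z-1|^j\mid S_t\big]\le C_jd^j.$$

Take points $z_1,\dots,z_n$, with corresponding functions $\varphi_i$. For nonempty $G\subset\{1,\dots,n\}$ put $Z_G=\langle\xi_t,\prod_{i\in G}\varphi_i\rangle$. Möbius inversion over the partitions $\Pi$ of $\{1,\dots,n\}$ gives
$$\sum_yg_n(t,y)\prod_ip_\tau(y_i-z_i)=\mathbb E\Big[\sum_\Pi\prod_{G\in\Pi}(-1)^{|G|-1}(|G|-1)!\,\big(Z_G-1_{|G|=1}\big)\,\Big|\,S_t\Big].$$
If $|G|\ge2$ and $i\in G$, then $Z_G\le\|\varphi\|_\infty^{|G|-1}Z_{\{i\}}\le Cd^{|G|}Z_{\{i\}}$. By Hölder's inequality, the right side is $O(d^n)$. Averaging over the common shift $X_0(\tau)$ proves the proposition. ∎

## 6. Local estimates

Define the sets of separated configurations
$$D_M(t)=\{x:\ |x_i-x_j|^2\ge tL^{-M}\text{ for all distinct }i,j\in I_0\}.$$
Write $F\prec L^{-c}$, or $F=O_*(L^{-c})$, if for every $M\ge0$ and $\varepsilon>0$,
$$\sup_{x\in D_M(t)}|F(t,x)|=O(L^{-c+\varepsilon}).$$

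**Lemma 9.** *Let $F$ be bounded, with $F\prec L^{-c}$ and $c\le2$. Put $t_1=tL^{-2}$.*

*(a) $\sup_{r\in[t_1,t]}P_{t-r}|F(r)|\prec L^{-c}$.*

*(b) If $0\le i<j$ and $F$ does not depend on $x_j$, then $\int_{t_1}^tP_{t-r}\big[1_{x_i=x_j}|F(r)|\big]\,dr\prec L^{-c}$.*

*Proof.* Let $x\in D_M(t)$, $u=t-r$ and $u_0=tL^{-M-4}$. We have $W(u)\in D_{M+7}(r)$ with probability $1-O(L^{-3})$. For $u\le u_0$ this follows from the tail bound, and for $u>u_0$ it follows from $p_u\le C/u$. Since $\log r\sim L$, part (a) follows.

For (b), when $u\le u_0$ we have $\mathbb P(W_i(u)=W_j(u))\le Ce^{-cL^2}$. When $u>u_0$, conditioning on all the walks except $X_j$ bounds the integrand by $Cu^{-1}P_u|F(r)|$. Now use (a) and $\int_{u_0}^tdu/u=O(\log L)$. ∎

Given $M$, put $s=tL^{-M-10}$. For $x\in D_M(t)$ and $i\in I_0$, start $(W_j)_{j\in I\cup*}$ from $(x,x_i)$. Let $\mathbb P^i$ be the probability measure with density
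$$\frac{\lambda_i}{k_i(s)}\exp\Big(-\lambda_i\int_0^s1_{W_i(u)=W_*(u)}\,du\Big).\tag{6.1}$$
Thus the pair $(i,*)$ is conditioned not to react before time $s$.

**Lemma 10.** *The following hold uniformly for $x\in D_M(t)$.*

*(a) If $|y_j-x_j|\le4\sqrt s\,L$ for all $j$, then $f_I(t-s,y)=f_I(t,x)+O(L^{-2})$. The same holds for $g_I$.*

*(b) With $\mathbb P^i$-probability $1-O(L^{-3})$, no walk $X_j$ moves further than $\sqrt s\,L$ by time $s$, and $W(s)\in D_{M+15}(t-s)$.*

*(c) $\chi_{I,i}(t,x)=k_i(s)\big(\mathbb E^if_{I\cup*}(t-s,W(s))+O(L^{-2})\big)$.*

*Proof.* (a) Let $s'=tL^{-M-4}$. Apply the Feynman–Kac formula to (4.4), going back to time $t-s'$. Starting from $x$ or $y$, the probability that two coordinates meet within time $s'$ is $O(e^{-cL^2})$. By Lemma 7,
$$f_I(t,x)=P_{s'}f_I(t-s')(x)+O(L^{-4}),\qquad f_I(t-s,y)=P_{s'-s}f_I(t-s')(y)+O(L^{-4}).$$
By (1.3) and the semigroup property, the two kernels differ by $O(L\sqrt{s/s'})=O(L^{-2})$ in total variation.

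(b) Let $T$ be the first jump time of $X_i$ or $X_*$. It is exponential with rate $2$ or $w$. The density (6.1) is at most $CL\lambda_ie^{-\lambda_i(T\wedge s)}$. We have $\mathbb E[\lambda_ie^{-\lambda_iT}]\le C$ and $\lambda_ie^{-\lambda_is/2}\le1$. Hence every event $G$ satisfies
$$\mathbb P^i(G)\le CL\Big(\sup_{u\le s/2}\mathbb P(G\mid T=u)+e^{-s/2}\Big).$$
Given $T=u\le s/2$, a displacement larger than $\sqrt s\,L$ has probability $O(e^{-cL^2})$. The increments after time $s/2$ are unconditioned, so the required separation fails with probability at most $CtL^{-M-15}/s=CL^{-5}$.

(c) Apply the Feynman–Kac formula to (4.4) for $f_{I\cup*}$ over $[t-s,t]$, and multiply by $\lambda_i$. By Lemma 7, the sum in (4.4) contributes at most $Ct^{-1}\int_0^sk_i=O(k_i(s)L^{-10})$. On the event in (b), the only pair that can meet is $(i,*)$. So removing the other terms of the potential costs $O(k_i(s)L^{-3})$. ∎

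By (b), if $F$ is bounded and $F\prec L^{-c}$ with $c\le2$, then
$$\mathbb E^i|F(t-s,W(s))|=O_*(L^{-c}).\tag{6.2}$$
Formulas containing $s$ are always understood on $D_M(t)$, for an arbitrary fixed $M$.

## 7. Solving the hierarchy

Put
$$\hat\chi_{I,i}=\sum_{J\subset I:\ i\in J_0}(-1)^{|I\setminus J|}\chi_{J,i}.$$
For $i\in I$ we have $\sum_{J\subset I:\,i\in J}(-1)^{|I\setminus J|}f_J=g_I+g_{I\setminus i}$. Taking the alternating sum of (4.4) therefore gives the exact equation
$$\partial_tg_I=\mathcal Lg_I-T_I-R_I,\tag{7.1}$$
where
$$T_I=\sum_{i<j\text{ in }I_0}1_{x_i=x_j}\,\hat\chi_{I\setminus j,\,i},$$
$$R_I=\rho\hat\chi_{I,0}-r_Bg_I+\sum_{i\in I}\Big(\frac\rho{2Q}\hat\chi_{I,i}-r_A(g_I+g_{I\setminus i})\Big).$$
By Lemma 7, the functions $g_I$, $\hat\chi_{I,i}$ and $tR_I$ are bounded.

Let $N_{I,i}=\mathbb E^ig_{I\cup*}(t-s,W(s))$. Take the alternating sum of Lemma 10(c), expand each $f$ in terms of the $g$'s, and apply Lemma 10(a) and (b). This gives
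$$\begin{aligned}\hat\chi_{I,0}&=k_B(s)\big(g_I+N_{I,0}+O(L^{-2})\big),\\ \hat\chi_{I,i}&=k_A(s)\big(g_{I\setminus i}+2g_I+N_{I,i}+O(L^{-2})\big)\qquad(i\in I).\end{aligned}\tag{7.2}$$
The factor $2$ comes from the two index sets $I$ and $(I\setminus i)\cup*$.

Put $\kappa_A=\rho k_A(s)/(2Q)$ and $\kappa_B=\rho k_B(s)$, both of which are $O(1/t)$. Put $N^\circ=N^\circ_{\{1\},1}$. By (4.3) and (7.2),
$$r_A=\kappa_A\big(1+N^\circ+O(L^{-2})\big),\qquad r_B=\kappa_B\big(1+N_{\emptyset,0}+O(L^{-2})\big).\tag{7.3}$$
When we substitute (7.2) and (7.3) into $R_I$, the leading terms cancel, leaving
$$R_I=\kappa_A\sum_{i\in I}\big(g_I+N_{I,i}-N^\circ(g_I+g_{I\setminus i})\big)+\kappa_B\big(N_{I,0}-N_{\emptyset,0}\,g_I\big)+O(t^{-1}L^{-2}).\tag{7.4}$$

**Lemma 11.** *In both systems, $g_n\prec L^{-\min(n/2,\,2)}$ for every $n$.*

*Proof.* Fix $\eta\in(0,1/4)$ and put $\beta=1/2-\eta$. For $c\in[0,2]$, let $\mathcal H(c)$ be the statement that $g_n\prec L^{-\min(n\beta,c)}$ for all $n$, in both systems. Lemma 7 gives $\mathcal H(0)$.

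Assume $\mathcal H(c)$, and let $|I|=n\ge1$. By (6.2) and (7.4),
$$tR_I\prec L^{-\min(n\beta,c)}.$$
Here the term $N^\circ g_{I\setminus i}$ is handled by the inequality $\min(2\beta,c)+\min((n-1)\beta,c)\ge\min(n\beta,c)$. By (7.2), the bound $k_i(s)\le C/L$, and $2\beta\le1$,
$$\hat\chi_{I\setminus j,i}\prec L^{-\min(n\beta,\,c+1,\,2)}.$$

Apply Duhamel's formula to (7.1) over $[t-\tau,t]$, with $\tau=tL^{-\eta}$. Proposition 8 at time $t-\tau$ bounds the initial term, and Lemma 9 bounds the two integrals. We obtain
$$g_I=O(L^{-n\beta})+O_*\big(L^{-\min(n\beta,\,c+1,\,2)}\big)+O_*\big(L^{-\eta-\min(n\beta,c)}\big).$$
This proves $\mathcal H(\min(c+\eta,2))$. After finitely many steps we reach $\mathcal H(2)$. Since $\eta$ can be taken arbitrarily small, the lemma follows. ∎

Define
$$h(t,y)=-\int_0^t(r/t)^2\,p_{2(t-r)}(y)\,k_A(r)\,dr.$$
By (2.1), $|h|\le1$.

**Proposition 12.** *In both systems,*
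$$g_2(t,x_1,x_2)=h(t,x_1-x_2)+O_*(L^{-2}).\tag{7.5}$$
*In the system with killing,*
$$g_1(t,y)=-\int_0^t\frac rt\,p_{w(t-r)}(y)\,k_B(r)\,dr-\frac\theta t\int_0^t\big(p_{w(t-r)}*h(r)\big)(y)\,dr+O_*(L^{-2}).\tag{7.6}$$

*Proof.* Lemma 11 gives $N^\circ=O_*(L^{-1})$. By (7.3) and Lemma 3,
$$(1/\rho)'=\frac{r_A}{\rho}=\frac\pi{QL}\big(1+O_*(L^{-1})\big).$$
Hence $\rho=\frac{QL}{\pi t}(1+O_*(L^{-1}))$. It follows that
$$t\kappa_A=1+O_*(L^{-1}),\qquad t\kappa_B=\theta+O_*(L^{-1}),\tag{7.7}$$
except that $\kappa_B=0$ in the reference system.

Thus (7.4) contains a damping term $ng_I/t$, where $n=|I|$. Put $\tilde R_I=tR_I-ng_I$, which is bounded. For $n\geq1$, Duhamel's formula started at $t_1=tL^{-2}$ gives
$$g_I(t)=-\int_{t_1}^t\Big(\frac rt\Big)^nP_{t-r}\Big[T_I(r)+\frac{\tilde R_I(r)}r\Big]dr+O(L^{-2}).\tag{7.8}$$
We apply (7.8) and Lemma 9 four times. Each time, the inputs come from (6.2), (7.2), (7.4), (7.7) and the bounds obtained so far.

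*(i) $n=1$.* We have $\tilde R_I\prec L^{-1}$ and $\hat\chi_{\emptyset,0}\prec L^{-1}$. Hence $g_1\prec L^{-1}$.

*(ii) $n=3$.* We now know that $g_1,g_2,g_3\prec L^{-1}$ and $g_4\prec L^{-2}$. So $\tilde R_I\prec L^{-2}$ and $\hat\chi_{I\setminus j,i}\prec L^{-2}$. Hence $g_3\prec L^{-2}$.

*(iii) $n=2$.* Using (ii), we have
$$\tilde R_I\prec L^{-2},\qquad\hat\chi_{\{1\},0},\ \hat\chi_{\{2\},0}\prec L^{-2},\qquad\hat\chi_{\{1\},1}=k_A(t)+O_*(L^{-2}).$$
The difference $W_1-W_2$ is a rate 2 walk. This gives (7.5) with the integral defining $h$ restricted to $[t_1,t]$. The omitted part is at most $Ct^{-1}\int_0^{t_1}k_A=O(L^{-2})$.

*(iv) $n=1$ again.* By (7.5) and (6.2), both $N_{\{1\},1}$ and $N^\circ$ equal
$$\mathbb E^1h\big(t-s,W_1(s)-W_*(s)\big)+O_*(L^{-2}).$$
So they cancel in (7.4), up to $O_*(L^{-2})$. Similarly,
$$N_{\{1\},0}=\mathbb E^0h\big(t-s,W_1(s)-W_*(s)\big)+O_*(L^{-2})=h(t,x_1)+O_*(L^{-2}).$$
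The last equality follows from Lemma 10(a) and (b), applied to the translation invariant function $g_2^\circ=h+O_*(L^{-2})$. Therefore
$$\tilde R_{\{1\}}=\theta h(t,x_1)+O_*(L^{-2}),\qquad\hat\chi_{\emptyset,0}=k_B(t)+O_*(L^{-2}).$$
Since $W_1$ is a rate $w$ walk, (7.8) gives (7.6). Extending the integrals to $[0,t_1]$ again costs $O(L^{-2})$. ∎

## 8. Proof of Theorem 1

### The contact functions to second order

We separate out the exact two-particle solutions. By (2.1) and Proposition 12,
$$f_2^\circ(t,x_1,x_2)=(q_A+\Gamma_A)(t,x_1-x_2)+O_*(L^{-2}),\qquad f_1=q_B+\Gamma_B+O_*(L^{-2}),\tag{8.1}$$
where $\Gamma_A$ and $\Gamma_B$ are the bounded functions
$$\Gamma_A(t,y)=\int_0^t\Big(1-\frac{r^2}{t^2}\Big)p_{2(t-r)}(y)\,k_A(r)\,dr,$$
$$\Gamma_B(t,y)=\int_0^t\Big(1-\frac rt\Big)p_{w(t-r)}(y)\,k_B(r)\,dr+\frac\theta t\int_0^t\!\!\int_0^r\frac{v^2}{r^2}\,p_{w(t-r)+2(r-v)}(y)\,k_A(v)\,dv\,dr.$$

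Let $|y|\le\sqrt t\,L^{-3}$, and replace each $p_u(y)$ by $1/(\pi u)$. By (1.3) and the inequality $w(t-r)+2(r-v)\ge t-v$, the error is at most
$$\frac{C(1+|y|)}t\int_0^t\frac{k_A(r)+k_B(r)}{\sqrt{t-r}}\,dr=O(L^{-3}).$$
Each term is now an integral of $k_A$ or $k_B$ against a weight bounded by $C/t$. By Lemma 3, the averages over $[0,t]$ of $|k_A-2\pi/L|$ and $|k_B-\pi w/L|$ are $O(L^{-2})$. Hence, for such $y$,
$$\Gamma_A(t,y)=\frac3{2L}+O(L^{-2}),\qquad\Gamma_B(t,y)=\frac{1+2\theta\mathcal J}L+O(L^{-2}).\tag{8.2}$$

The Markov property gives the exact identities
$$k_A(s)\,\mathbb E^1q_A\big(t-s,W_1(s)-W_*(s)\big)=k_A(t),\qquad k_B(s)\,\mathbb E^0q_B\big(t-s,W_*(s)\big)=k_B(t).$$
Insert (8.1) at time $t-s$ into Lemma 10(c), with $M=0$. Using these identities, (6.2), Lemma 10(b) and (8.2), we obtain
$$\chi^\circ_{\{1\},1}=k_A(t)\Big(1+\frac3{2L}+O_*(L^{-2})\Big),\qquad\chi_{\emptyset,0}=k_B(t)\Big(1+\frac{1+2\theta\mathcal J}L+O_*(L^{-2})\Big).\tag{8.3}$$

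### Integrating the rate equations

Put
$$c_A=\log16+\gamma+\frac{2\pi}\nu,\qquad c_B=\log(8w)+\gamma+\frac{\pi w}\mu.$$
By (4.3), (8.3) and Lemma 3,
$$\Big(\frac1\rho\Big)'=\frac\pi{QL}\Big(1+\frac{3/2-c_A}L+O_*(L^{-2})\Big).$$
Since $\int_2^tdu/\log u=t/L+t/L^2+O(t/L^3)$, integration gives
$$\frac1{\rho(t)}=\frac{\pi t}{QL}\Big(1+\frac{5/2-c_A}L+O_*(L^{-2})\Big).$$
This is (1.1).

Now combine (1.1) with (4.3), (8.3) and Lemma 3:
$$-\frac{tb'(t)}{b(t)}=\theta\Big(1+\frac{(c_A-\frac52)-c_B+(1+2\theta\mathcal J)}L+O_*(L^{-2})\Big)=\theta-\frac\alpha L+O_*(L^{-2}).$$
So the function $F(t)=\log b(t)+\theta\log t-\alpha\log\log t$ satisfies, for $\varepsilon\in(0,1)$,
$$|F(t')-F(t)|\le C_\varepsilon(\log t)^{-1+\varepsilon}\qquad(t'\ge t\ge t_0).\tag{8.4}$$
Therefore $F$ has a finite limit $\log K$, and (1.2) follows.

### Infinite rates

Fix $t$, and let $\nu$, $\mu$ or both tend to infinity. In a system with finitely many particles, with probability tending to one, every reaction whose rate diverges occurs before the next jump.

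Each leaf of the marked coalescent follows a rate 1 walk. So removing the leaves outside a large box changes $\rho(t)$ and $b(t)$ by an amount that is small uniformly in the rates. Hence $\rho(t)$ and $b(t)$ converge to their values in the model with instantaneous reactions.

The bounds in (1.1), (8.4) and Lemma 6 are uniform in large $\nu$ and $\mu$, and $\alpha$ is continuous in $(1/\nu,1/\mu)$. These bounds therefore pass to the limit, which proves Theorem 1 in all cases. ∎

## References

[1] R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$, *Ann. Probab.* 9 (1981), 909–936.

[2] M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\mathbb Z^d$, *Z. Wahrsch. Verw. Gebiete* 53 (1980), 183–196.

[3] J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model, *Ann. Probab.* 28 (2000), 303–352.

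[4] S. Krishnamurthy, R. Rajesh and O. Zaboronski, Persistence properties of a system of coagulating and annihilating random walkers, arXiv:cond-mat/0305691.

[5] G. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[6] V. Limic and A. Sturm, The spatial $\Lambda$-coalescent, *Electron. J. Probab.* 11 (2006), 363–393.

[7] J. Lukins, R. Tribe and O. Zaboronski, Multi-point correlations for two-dimensional coalescing or annihilating random walks, *J. Appl. Probab.* 55 (2018), 1158–1185.

[8] R. Rajesh and O. Zaboronski, Survival probability of a diffusing test particle in a system of coagulating and annihilating random walkers, *Phys. Rev. E* 70 (2004), 036111.

[9] S. Sawyer, A limit theorem for patch sizes in a selectively-neutral migration model, *J. Appl. Probab.* 16 (1979), 482–495.

[10] T. Shiga, Continuous time multi-allelic stepping stone models in population genetics, *J. Math. Kyoto Univ.* 22 (1982), 1–40.

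[11] R. Tribe and O. Zaboronski, $A+A\to A$, $B+A\to A$, arXiv:2407.18212.

[12] B. Vollmayr-Lee, J. Hanson, R. S. McIsaac and J. D. Hellerick, Anomalous dimension in a two-species reaction-diffusion system, arXiv:1708.05422.
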